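\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}
\newenvironment{mycase}[1]{\par\medskip\noindent\textbf{#1}\quad}{\par\smallskip}

\title{On the chromatic profile for graphs of chromatic number at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $\delta_\chi(H,r)$ be the threshold for the relative minimum degree above which all large $H$-free graphs are $r$-colorable, and let $\Delta_r=\{\delta_\chi(H,r):\chi(H)=r+1\}$. Ning, Wang and Xue proved that $\Delta_2$ has exactly eight elements and asked for a determination of $\Delta_3$.

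We show that for every $r\ge3$ the set $\Delta_r$ is neither finite nor discrete: it is dense in a nontrivial interval whose left endpoint is $\inf\Delta_r=\frac{r-2}{r-1}$. We also prove that $\Delta_r$ contains $1-\frac1{r-1+2/k}$ for every integer $k\ge2$, that $k=2,\dots,6$ give its five largest elements, and we characterize the graphs attaining the first four. For $r=3$ these five elements are
\[
\frac23,\quad\frac58,\quad\frac35,\quad\frac7{12},\quad\frac47 .
\]
The main tool is a product construction that turns the value of a suitable weighted template into the exact threshold of a single forbidden graph.
\end{abstract}

\section{Introduction}

How large must the minimum degree of an $H$-free graph be in order to force an $r$-coloring? Let $\delta_\chi(H,r)$ be the infimum of all $d$ such that every sufficiently large $H$-free graph $G$ with $\delta(G)\ge d|G|$ is $r$-colorable. These numbers form the \emph{chromatic profile} of $H$. Their study goes back to Erd\H{o}s and Simonovits \cite{ES}, and their determination is Problem~45 of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}. The first nontrivial term of the profile is $r=\chi(H)-1$, so we put
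\[
\Delta_r=\{\delta_\chi(H,r):\chi(H)=r+1\}.
\]
It is convenient to write thresholds in terms of the decreasing function
\[
\theta_r(x)=1-\frac1{r-1+1/x}=\frac{(r-2)x+1}{(r-1)x+1}.
\]
For example, the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES} says that $\delta_\chi(K_{r+1},r)=\theta_r(3/2)$. The case $r=2$ was recently settled.

\begin{theorem}[Ning, Wang and Xue \cite{NWX}]
$\Delta_2=\{\theta_2(k/2):k\in\{2,3,5,6,7,8,9,10\}\}$.
\end{theorem}

The same authors raised the next case.

\begin{problem}[\cite{NWX}]\label{prob}
Determine $\Delta_3$.
\end{problem}

Our main result shows that no finite or discrete list answers this problem, or its analogue for any larger $r$.

\begin{theorem}\label{thm:main}
Let $r\ge3$.
\begin{itemize}
\item[\rm(i)] The five largest elements of $\Delta_r$ are $\theta_r(k/2)$ for $k=2,3,4,5,6$.
\item[\rm(ii)] $\theta_r(k/2)\in\Delta_r$ for every integer $k\ge2$. The infimum of $\Delta_r$ is $\frac{r-2}{r-1}$, and it is not attained.
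\item[\rm(iii)] $\Delta_r$ is dense in the interval $\big[\frac{r-2}{r-1},\,\theta_r(10^{10})\big]$.
\end{itemize}
\end{theorem}

The constant $10^{10}$ is not optimized. We do not obtain an element-by-element description of $\Delta_r$; see Section~\ref{sec:concl}.

\subsection{Related work}

Erd\H{o}s and Simonovits \cite{ES} showed that $\delta_\chi(H,r)=\theta_r(1)$ when $\chi(H)=r+1$ and $H$ has no color-critical edge. For color-critical $H$, the bound $\delta_\chi(H,r)\le\theta_r(3/2)$ is proved in \cite{NWX}. For $r\ge3$, Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ} proved that $\delta_\chi(K_{r-2}\vee C_{2k+1},r)$ equals $\theta_r(5/2)$ for $k=2$ and $\theta_r(3)$ for $k\ge3$. To our knowledge, it was not known for any $r\ge3$ whether $\Delta_r$ is finite.

Illingworth \cite{I3} studied the variant in which $o(n^2)$ edges may be deleted before coloring. For $r\ge3$ he showed that its values are of the form $\theta_r(k/2)$ with $k\in\{3,5,6,\dots,14\}$, or else at most $\theta_r(7)$. His proof uses his work on locally colorable graphs \cite{I1,I2}, as does our proof of part (i). All these results suggest that only the numbers $\theta_r(k/2)$ should occur, and part (iii) shows that this is false for $\Delta_r$.

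By comparison, the chromatic threshold takes three values for each chromatic number \cite{ABGKM}, while the homomorphism thresholds of graphs of a given chromatic number have an accumulation point \cite{GHL}. See \cite{HL} for a survey.

\subsection{Reduction of Theorem \ref{thm:main}}

The extremal graphs in \cite{NWX} are blow-ups in which a few vertices are left single. We formalize this as follows.

\begin{definition}
A \emph{template} is a finite graph $T$ in which each vertex is declared \emph{large} or \emph{small}. The graph $T[t]$ is obtained by blowing up each large vertex into $t$ copies, and $H\hookrightarrow T$ means that $H\subseteq T[t]$ for some $t$. Subtemplates are induced. A \emph{morphism} is a graph homomorphism that sends large vertices to large vertices.

A \emph{weighting} of $T$ is a function $w\colon V(T)\to[0,\infty)$ that vanishes on the small vertices and satisfies
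\[
w(V(T)\setminus N(v))\le1\qquad\text{for every }v\in V(T).
\]
Let $\rho(T)$ be the largest total weight of a weighting. For fixed $r$, let $\rho^*(T)$ be the maximum of $\rho(Z)$ over all subtemplates $Z$ of $T$ with $\chi(Z)>r$.
\end{definition}

The next statement is an analogue of Illingworth's description of the approximate profile by homomorphisms \cite{I3}.

\begin{theorem}\label{thm:formula}
Let $\chi(H)=r+1\ge4$ and $\rho_H=\sup\{\rho(T):\chi(T)>r,\ H\not\hookrightarrow T\}$. Then $r-1<\rho_H\le r$ and $\delta_\chi(H,r)=1-1/\rho_H$.
\end{theorem}

\subsection{Our constructions}

Let $J_2$ be a triangle with two small vertices and one large vertex, together with a large pendant vertex attached to the large one. For odd $k\ge3$, let $J_k$ be $C_{k+2}$ with all vertices large. For even $k\ge4$, let $J_k$ be $C_{k+1}$ with two adjacent vertices small and all others large. Put $W_k=K_{r-2}\vee J_k$, where the vertices of $K_{r-2}$ are large. These templates govern the top of $\Delta_r$.

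\begin{theorem}\label{thm:top}
Let $\chi(H)=r+1\ge4$. If $H\not\hookrightarrow W_k$ for some $k\in\{2,3,4,5\}$, and $k$ is the least such index, then $\delta_\chi(H,r)=\theta_r(k/2)$. Otherwise $\delta_\chi(H,r)\le\theta_r(3)$.
\end{theorem}

To produce further values we use a wider class of templates. We say that $u$ \emph{misses} $v$ if $u$ and $v$ are not adjacent.

\begin{definition}
A template $T$ is \emph{admissible} if it has a vertex partition $Q\cup A\cup R$ with the following properties.
\begin{itemize}
\item[\rm\textbf{A1}] $Q$ consists of $r-3$ large vertices, each adjacent to all other vertices. The set $A$ is independent and contains a vertex $a^*$ adjacent to all of $R$. The graph induced on $R$ is triangle-free and not bipartite.
\item[\rm\textbf{A2}] In every closed walk $z_1\dots z_6z_1$ on large vertices of $R$, two of $z_1,z_3,z_5$ have the same neighbors in $R$.
\item[\rm\textbf{A3}] Either $A=\{a^*\}$, or for every odd cycle $C$ in $R$ and any three large vertices of $A$, not necessarily distinct, one of the three misses both ends of an edge of $C$ or two of them miss the same vertex of $C$.
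\end{itemize}
\end{definition}

\subsection{Reduction of the proof of Theorem \ref{thm:main} (ii) and (iii)}

The first step realizes the value of an admissible template exactly.

\begin{theorem}\label{thm:real}
Let $r\ge3$ and let $T$ be admissible with $\rho^*(T)>r-1$. Then there is a graph $H$ with $\chi(H)=r+1$ and $\delta_\chi(H,r)=1-1/\rho^*(T)$.
\end{theorem}

The second step supplies enough templates.

\begin{theorem}\label{thm:dense}
Let $r\ge3$. The numbers $x$ for which some admissible template has $\rho^*(T)=r-1+1/x$ are dense in $[10^{10},\infty)$.
\end{theorem}

The difficulty in Theorem~\ref{thm:dense} is that $\rho^*$ is a maximum over subtemplates, and deleting a vertex removes its degree constraint. We need arbitrarily large templates in which no deletion helps. We build them from two families of vertices that force each other's presence, with weights following a continued fraction.

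\subsection{Notation and organization of the paper}

Given a weighting, a vertex is \emph{heavy} if its weight is positive. We often use three immediate facts. An independent set has weight at most $1$. The common neighbors of $j$ vertices inside a set $S$ have weight at least $w(S)-j$, so cliques of heavy vertices can be built greedily. A weighting of a join is just a pair of weightings of the two factors. We write $N(K)$ for the common neighborhood of $K$.

Section~\ref{sec:real} proves Theorems~\ref{thm:formula} and~\ref{thm:real}. Section~\ref{sec:top} proves Theorem~\ref{thm:top} and deduces Theorem~\ref{thm:main}. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}, and Section~\ref{sec:concl} lists open problems.

\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:real}}\label{sec:real}

\subsection{Proof of Theorem \ref{thm:formula}}

If a shortest odd cycle has length $\ell\ge5$, then every vertex has at most two neighbors on it. Hence a weighting of total weight $\rho$ satisfies
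\begin{equation}\label{eq:cycle}
\ell(\rho-1)\le2\rho.
\end{equation}

\begin{lemma}\label{lem:W}
We have $\rho(W_2)\ge r$. For $k\ge3$, the template $W_k$ is admissible and $\rho^*(W_k)=\rho(W_k)=r-1+2/k$.
\end{lemma}

\begin{proof}
For $W_2$, give weight $1$ to each large vertex. Let $k\ge3$, and take for $A$ one vertex of $K_{r-2}$ and $R=V(J_k)$. Then \textbf{A1} and \textbf{A3} are clear. Property \textbf{A2} holds because, in a path or an odd cycle of length at least $5$, two of $z_1,z_3,z_5$ coincide. Every proper subtemplate of $W_k$ is $r$-colorable, so it remains to show that $\rho(J_k)=1+2/k$.

For odd $k$, use \eqref{eq:cycle} and the constant weighting $1/k$. For even $k$, label the cycle $v_0,\dots,v_k$ with $v_0,v_k$ small and indices modulo $k+1$. The neighborhoods of the vertices $v_{4i+1}$, $0\le i\le k/2$, cover $v_0$ twice and all other vertices once. Thus $(k/2+1)(\rho-1)\le\rho$, that is, $\rho\le1+2/k$. Equality is attained by giving weight $2/k$ to each of the $k/2+1$ vertices in
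\[
\{v_i:1\le i\le k-1,\ i\equiv1,2\pmod4\}\cup\{v_{k-2},v_{k-1}\},
\]
since this set meets every neighborhood.
\end{proof}

The use of a largest independent set in the next proof follows an observation of Illingworth \cite{I1} for $r=3$.

\begin{lemma}\label{lem:bounded}
Let $r\ge2$ and $c>0$. Every template $T$ with $\chi(T)>r$ and $\rho(T)\ge r-1+c$ has a subtemplate $F$, of order bounded in terms of $r$ and $c$, such that $\chi(F)>r$ and
\begin{itemize}
\item[$(*)$] the small vertices of $F$ induce a bipartite graph or an odd cycle; in the second case, if $r=3$, some large vertex of $F$ is adjacent to the whole cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a weighting $w$ of total weight $\rho\ge r-1+c$. We use induction on $r$. For $r=2$, take a shortest odd cycle and apply \eqref{eq:cycle}.

Let $r\ge3$. Let $I$ be an independent set of heavy vertices of maximum weight $\alpha\le1$, and let $I^+\supseteq I$ be the set of vertices with no neighbor in $I$. By maximality, $w(I^+)=\alpha$. Any $u,v\in I^+$ both miss $I$, so their common neighborhood has weight at least $\rho-2+\alpha>r-3+\alpha$. Choose a clique of $r-3$ heavy vertices in it greedily. The remaining common neighborhood has weight greater than $\alpha$, so it contains two adjacent heavy vertices. Thus $N(u)\cap N(v)$ contains a heavy $K_{r-1}$.

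If $I^+$ contains an edge, we obtain a $K_{r+1}$ with at most two small vertices, and we take it as $F$. Otherwise $\chi(T-I^+)>r-1$, and induction gives a subtemplate $F'$ of $T-I^+$. Add a neighbor in $I$ of each vertex of $F'$, and for each pair of these neighbors add a heavy $K_{r-1}$ in their common neighborhood. Call the result $F$. In an $r$-coloring of $F$, the chosen vertices of $I$ would share a color that is absent from $F'$. Hence $\chi(F)>r$. We added only large vertices.

For $r=3$, choose $F'$ to be a shortest odd cycle of $T-I^+$ with as few small vertices as possible, and suppose that all its $\ell$ vertices are small. A large vertex outside $I^+$ with two neighbors on $F'$ would lie on an odd cycle of $T-I^+$ of length at most $\ell$, contrary to our choice. If also no large vertex of $I^+$ is adjacent to all of $F'$, then summing the weights of the neighborhoods along $F'$ gives
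\[
\ell(\rho-1)\le(\ell-1)\alpha+(\rho-\alpha).
\]
This implies $\rho\le2$, a contradiction. So such a large vertex exists, and we add it to $F$.
\end{proof}

We use the following theorem of Erd\H{o}s \cite{E}: for fixed $s,t$ and $\gamma>0$ and large $n$, every subset of $[n]^s$ of size at least $\gamma n^s$ contains a product of $s$ sets of size $t$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:formula}}]
If $k$ is odd and $k+2>|H|$, then every subgraph of $W_k[t]$ on $|H|$ vertices is $r$-colorable. So $\rho_H>r-1$ by Lemma~\ref{lem:W}. A template with $\rho(T)>r$ contains a large $K_{r+1}$, so $\rho_H\le r$.

Let $\chi(T)>r$ and $H\not\hookrightarrow T$, and take an optimal weighting $w$. Blowing up each large vertex $v$ into $\lfloor w(v)t\rfloor+1$ copies gives an $H$-free graph that is not $r$-colorable. It has $\rho(T)t+O(1)$ vertices, each missing at most $t+O(1)$ vertices. Hence $\delta_\chi(H,r)\ge1-1/\rho_H$.

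Conversely, let $\rho'>\rho_H$ and choose $\eta>0$ with $1/\rho'+\eta<1/\rho_H$. Suppose that $G$ is $H$-free, has large order $n$, and satisfies $\chi(G)>r$ and $\delta(G)\ge(1-1/\rho')n$. Regard all vertices of $G$ as large, with weight $\rho'/n$. Lemma~\ref{lem:bounded} gives a subgraph $F$ of bounded order with $\chi(F)>r$.

Choose $x_1,\dots,x_s\in V(G)$ independently and uniformly, where $s$ is a large constant. By Hoeffding's inequality, with probability at least $1/2$ the $x_i$ are distinct and lie outside $F$, and every vertex of $V(F)\cup\{x_1,\dots,x_s\}$ misses at most $(1/\rho'+\eta)s$ of them. Then $\Omega(n^s)$ such tuples induce the same labeled graph $T$ together with $F$. Declare the vertices of $F$ small and the other $s$ vertices large. By Erd\H{o}s's theorem, $G$ contains $T[|H|]$, so $H\not\hookrightarrow T$. But $\chi(T)>r$, and a constant weighting gives $\rho(T)\ge1/(1/\rho'+\eta)>\rho_H$. This is a contradiction.
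\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

Fix an admissible template $T$ with $\rho^*(T)>r-1$. Call a template $P$ a \emph{test} if
\begin{itemize}
\item $\chi(P)>r$ and $P$ satisfies $(*)$;
\item the $r$-cliques of large vertices form a nonempty connected hypergraph that covers all large vertices of $P$;
\item there is no morphism $P\to T$.
\end{itemize}
For instance, $K_{r+1}$ with all vertices large is a test, since $T$ has clique number $r$.

\begin{lemma}\label{lem:test}
There is a finite family of tests such that every template $T'$ with $\chi(T')>r$ and $\rho(T')>\rho^*(T)$ has one of them as a subtemplate.
\end{lemma}

\begin{proof}
Fix an optimal weighting $w$ of $T'$. Let $U_0$ be the vertex set given by Lemma~\ref{lem:bounded} with $c=\rho^*(T)-r+1$. Given $U_i$, group the large vertices of $T'$ by their neighborhoods in $U_i$, and add one representative of each group to form $U_{i+1}$. Stop at $U=U_{|T|}$.

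Fix a large vertex $x_0$. For each large $x\in U$, choose a heavy common neighbor $y$ of $x$ and $x_0$, and extend the edges $xy$ and $x_0y$ greedily to large $r$-cliques. Let $P$ be induced by $U$ and all these cliques. Its order is bounded in terms of $T$, and it has the first two properties of a test.

Suppose that $f\colon P\to T$ is a morphism. The sets $f(U_i)$ are nested, so $f(U_i)=f(U_{i+1})=:Z$ for some $i<|T|$. As $Z\supseteq f(U_0)$, the subtemplate on $Z$ is not $r$-colorable. Move the weight of each large vertex of $T'$ to the image of its representative in $U_{i+1}$. For $u\in U_i$, all weight on $N(u)$ moves to neighbors of $f(u)$. So we obtain a weighting of $Z$ of total weight $\rho(T')>\rho^*(T)$, a contradiction.
\end{proof}

We shall find one graph that embeds into all these tests but not into $T$. Products are a standard tool for such questions; compare the work on multiplicative graphs in \cite{HHMN}. Recall that two tuples are adjacent in a tensor product if they are adjacent in every coordinate.

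\begin{theorem}[Greenwell and Lov\'asz \cite{GL}]\label{thm:GL}
For $r\ge3$, every independent set of size at least $r^{m-1}$ in the tensor power $K_r^m$ has the form $\{y:y_i=j\}$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:real}}]
Let $P_1,\dots,P_m$, with $m\ge2$, be a list of tests containing those of Lemma~\ref{lem:test} and the large $K_{r+1}$. In each $P_i$, identify one large $r$-clique with $[r]$, and properly color the small vertices by a map $\kappa_i$ into $[r]$. By $(*)$, we can avoid the color $r$ unless $r=3$ and the small vertices induce an odd cycle.

For $x\in V(P_i)$ and $j\in[r]$, let $\langle x,j\rangle_i$ be the tuple with $x$ in coordinate $i$ and $j$ in all other coordinates. Let $\widehat H$ be the subgraph of $P_1\times\dots\times P_m$ induced by
\begin{itemize}
\item the set $[r]^m$;
\item the \emph{fibers} $\{\langle x,j\rangle_i:j\in[r]\}$, for all $i$ and all large $x\in V(P_i)$;
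\item the vertices $\langle s,\kappa_i(s)\rangle_i$, for all $i$ and all small $s\in V(P_i)$.
\end{itemize}
Vertices of the last kind are small and all others are large. Put $H=\widehat H[|T|+1]$. Projection to coordinate $i$ is a morphism under which each small vertex of $P_i$ has exactly one preimage. Hence $H\hookrightarrow P_i$ for every $i$, and in particular $\chi(H)\le r+1$.

\begin{claim}\label{cl:fiber}
Let $Y_1,\dots,Y_p$ be disjoint independent sets of $\widehat H$, each meeting every $r$-clique. Then there is an $i$ such that, for each large $r$-clique $K$ of $P_i$ and each $l$, the set $Y_l$ contains one fiber over $K$ and avoids the other fibers over $K$.
\end{claim}

\begin{proof}
The graph $K_r^m$ can be partitioned into $r$-cliques. By Theorem~\ref{thm:GL}, each $Y_l\cap[r]^m$ is therefore defined by fixing one coordinate. As these sets are disjoint, it is the same coordinate $i$ for all $l$.

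The fibers over $K$ induce $K_r^2$. By Theorem~\ref{thm:GL} again, $Y_l$ meets this graph either in one whole fiber, or in exactly one vertex of every fiber. Two cliques that share a vertex must be of the same kind, and the clique $[r]$ is of the first kind. The claim follows by connectivity.
\end{proof}

Suppose that $\widehat H$ has an $r$-coloring. Applying the claim to the color classes, we find an $i$ for which all fibers over $P_i$ are monochromatic. This yields a proper $r$-coloring of $P_i$, which is impossible. So $\chi(H)=r+1$.

\begin{claim}
$H\not\hookrightarrow T$.
\end{claim}

\begin{proof}
Suppose otherwise. Each large vertex of $\widehat H$ has a copy that is mapped to a large vertex of $T$, so there is a morphism $\psi\colon\widehat H\to T$. Call $A$, $R$ and the singletons of $Q$ the \emph{parts} of $T$. By \textbf{A1}, every $r$-clique of $T$ meets every part. Apply Claim~\ref{cl:fiber} to the preimages of the $r-2$ parts other than $R$. For the resulting $i$, write $P=P_i$, $\kappa=\kappa_i$ and $\psi(x,j)=\psi(\langle x,j\rangle_i)$.

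Each fiber is mapped into a single part, so each vertex of $P$ has a well-defined part. Adjacent vertices can have the same part only if it is $R$. Every large $r$-clique has two vertices with part $R$. Thus a large vertex $x$ with part $R$ has a large neighbor $y$ with part $R$, and
\[
\psi(x,1),\ \psi(y,2),\ \psi(x,3),\ \psi(y,1),\ \psi(x,2),\ \psi(y,3)
\]
is a closed walk. By \textbf{A2}, there is a two-element set $S(x)\subseteq\{1,2,3\}$ such that the vertices $\psi(x,j)$, $j\in S(x)$, have the same neighbors in $R$. For small $x$, put $S(x)=\{\kappa(x)\}$. Define $f\colon V(P)\to V(T)$ as follows.
\begin{itemize}
\item If $x$ has part $\{q\}\subseteq Q$, then $f(x)=q$.
\item If $x$ has part $R$, then $f(x)=\psi(x,\min S(x))$.
\item If $x$ has part $A$, then $f(x)=\psi(x,r)$ for large $x$, and $f(x)=a^*$ for small $x$.
\end{itemize}
We show that $f$ is a morphism, which contradicts the fact that $P$ is a test. It sends large vertices to large vertices, and it preserves every edge with an end mapped to $Q$ or to $a^*$. If both ends of an edge $xy$ have part $R$, choose distinct $j\in S(x)$ and $j'\in S(y)$. Then $\psi(x,j)$ and $\psi(y,j')$ are adjacent, and hence so are $f(x)$ and $f(y)$.

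It remains to treat an edge $xy$ where $x$ is large with part $A\ne\{a^*\}$ and $y$ has part $R$. This edge is preserved if $\min S(y)\ne r$. That holds unless $r=3$ and the small vertices of $P$ induce an odd cycle $C'$. We rule out this exception. By $(*)$, some large vertex $z$ is adjacent to all of $C'$.

Suppose first that $z$ has part $R$. Then $f$ sends the vertices of $C'$ with part $R$ to neighbors of $f(z)$. Since $R$ is triangle-free, these vertices are independent. So are the vertices with part $A$. Hence $C'$ is bipartite, a contradiction.

So $z$ has part $A$, and $f(C')$ is an odd closed walk in $R$. Its edges contain an odd cycle $C$. For $v\in C'$, the vertex $\psi(z,j)$ can miss $f(v)$ only if $\kappa(v)=j$. Therefore none of $\psi(z,1),\psi(z,2),\psi(z,3)$ misses both ends of an edge of $C$, and no two of them miss the same vertex of $C$. This contradicts \textbf{A3}.
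\end{proof}

The last claim gives $\rho_H\ge\rho^*(T)$. Since $H$ embeds into every $P_i$, Lemma~\ref{lem:test} gives $\rho_H\le\rho^*(T)$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

\section{Proofs of Theorems \ref{thm:top} and \ref{thm:main} (assuming Theorem \ref{thm:dense})}\label{sec:top}

We need two results that hold above the same minimum degree.

\begin{theorem}\label{thm:known}
Let $r\ge3$ and let $G$ be a graph with $\delta(G)>\frac{3r-5}{3r-2}|G|$.
\begin{itemize}
\item[\rm(a)] {\rm(Illingworth \cite{I2})} If $\chi(G)>r$, then some $(r-2)$-clique of $G$ has a non-bipartite common neighborhood.
\item[\rm(b)] {\rm(Bollob\'as \cite{B})} If $G$ is $r$-colorable, then its partition into $r$ color classes is unique.
\end{itemize}
\end{theorem}

By the blow-up used in the proof of Theorem~\ref{thm:formula}, both statements hold for every template with a weighting of total weight greater than $r-2/3$. Passing to the common neighborhood of a clique is also the approach of \cite{I3,HHMLZ}. Here we must make sure that the clique is large.

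\begin{lemma}\label{lem:link}
Let $\chi(T)>r\ge3$ and let $w$ be a weighting of total weight $\rho>r-2/3$. Then some heavy $(r-2)$-clique has a non-bipartite common neighborhood.
\end{lemma}

\begin{proof}
Let $L$ be the set of heavy vertices. By Theorem~\ref{thm:known}, we may assume that $L$ has a unique $r$-coloring, with classes $V_1,\dots,V_r$.

For a heavy $(r-2)$-clique $K$, the set $N(K)\cap L$ lies in two classes and has weight $\sigma>4/3$. Every vertex of $T$ has neighbors of weight at least $\sigma-1$ in this set. So each component of $N(K)\cap L$ has weight at least $2(\sigma-1)>\sigma/2$, and $N(K)\cap L$ is connected.

\begin{mycase}{Case 1.} Some vertex $u$ has neighbors in every $V_i$.\end{mycase}

The subtemplate on $L\cup\{u\}$ is not $r$-colorable. So it contains an $(r-2)$-clique $K$ and an odd cycle $C\subseteq N(K)$. If $u\notin K$, we are done. Otherwise $C\subseteq L$, and some $z\in C$ has two neighbors on $C$ of different colors. The clique $K'=(K\setminus\{u\})\cup\{z\}$ is heavy. The vertex $u\in N(K')$ has neighbors on both sides of the connected bipartite graph on $N(K')\cap L$. Hence $N(K')$ is not bipartite.

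\begin{mycase}{Case 2.} Every vertex misses all of some $V_i$.\end{mycase}

Since $\chi(T)>r$, two adjacent vertices $u,v$ miss the same class, say $V_1$. Their common neighborhood has weight greater than $r-3$, so it contains a heavy $(r-2)$-clique $K$. This clique avoids $V_1$, so $N(K)\cap L\subseteq V_1\cup V_j$ for some $j$. Both $u$ and $v$ have neighbors in $N(K)\cap V_j$. By connectivity, $N(K)$ is not bipartite.
\end{proof}

\begin{lemma}\label{lem:Wk}
If $\chi(T)>r\ge3$ and $r-2/3<\rho(T)\le r$, then for some $k\in\{2,3,4,5\}$ there is a morphism $W_k\to T$ and $\rho(T)\le r-1+2/k$.
\end{lemma}

\begin{proof}
Take an optimal weighting and a clique $K$ as in Lemma~\ref{lem:link}. We work inside $N(K)$. Write its weight as $1+D$, so that $D\ge\rho(T)-r+1>1/3$ and every neighborhood has weight at least $D$. It suffices to find a morphism from $J_k$ with $k=2$, or with $k\in\{3,4,5\}$ and $D\le2/k$.

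A triangle containing a heavy vertex gives a morphism from $J_2$, so assume that there is none. If the heavy vertices span an odd cycle, let $k+2$ be the length of a shortest one. Then \eqref{eq:cycle} gives $D\le2/k$, so $k\in\{3,5\}$ and we are done. Thus we may assume that the heavy vertices form a bipartite graph with sides $X$ and $Y$. There are two possibilities.

Suppose that some vertex $u$ has neighbors $x\in X$ and $v\in Y$. By symmetry, assume that $w(Y)\le(1+D)/2$. No heavy vertex lies in two of $N(u),N(x),N(v)$, so $3D\le1+D$.

Otherwise, as $N(K)$ is not bipartite, there is an edge $uv$ whose ends have all their heavy neighbors on the same side, say $X$. They have no common heavy neighbor, so $w(X)\ge2D$, while $w(Y)\ge D$. Again $3D\le1+D$, and $w(Y)\le1-D\le(1+D)/2$.

In both cases $D\le1/2$ and $w(Y)<2D$, and $u,v$ have neighbors $x,x'\in X$, respectively. The vertices $x,x'$ have a common neighbor $y\in Y$. The closed walk $uxyx'vu$ gives a morphism from $J_4$.
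\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:top}}]
Let $\chi(T)>r$, $H\not\hookrightarrow T$ and $\rho(T)>r-2/3$. Then $\rho(T)\le r$, so Lemma~\ref{lem:Wk} gives a morphism $W_j\to T$ with $j\le5$ and $\rho(T)\le r-1+2/j$. The small vertices of $W_j$, if any, are adjacent and so have distinct images. Hence $H\not\hookrightarrow W_j$. This proves both upper bounds by Theorem~\ref{thm:formula}. The lower bound follows from Lemma~\ref{lem:W}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Deleting one edge makes $W_2[t]$ $r$-colorable, so $K_{r+1}[2]\not\hookrightarrow W_2$. Thus $\theta_r(1)\in\Delta_r$ by Theorem~\ref{thm:top}. For $k\ge3$, Lemma~\ref{lem:W} and Theorem~\ref{thm:real} give $\theta_r(k/2)\in\Delta_r$. Together with the bound $\rho_H>r-1$, this proves (ii). Part (i) follows from (ii) and Theorem~\ref{thm:top}, and part (iii) follows from Theorems~\ref{thm:real} and~\ref{thm:dense}.
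\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Joining a template to a large $K_{r-3}$ raises both its chromatic number and its value $\rho^*$ (taken with respect to the new number of colors) by $r-3$. So we may assume that $r=3$.

\subsection{Continued fractions and ladders}

For $n\in\{3,4\}$, put $\tau_n(t)=1/(n-t)$. For a nonempty word $\mathbf n=(n_1,\dots,n_\ell)$ over $\{3,4\}$, put
\[
\lambda(\mathbf n)=\tau_{n_1}\circ\dots\circ\tau_{n_\ell}(0)\in(0,1/2).
\]
Let $J=[2-\sqrt3,(3-\sqrt5)/2]$, an interval of length greater than $1/9$. The following lemma is an instance of Hall's argument \cite{Hall} on sums of Cantor sets.

\begin{lemma}\label{lem:sum}
For $m\ge65$, every point of $J+\dots+J$ ($m$ terms) is a limit of sums $\lambda(\mathbf n_1)+\dots+\lambda(\mathbf n_m)$.
\end{lemma}

\begin{proof}
Both maps send $[0,1/2]$ into itself, with derivative between $1/16$ and $1/4$. They also send $J$ into $J$; the map $\tau_4$ fixes its left endpoint and $\tau_3$ fixes its right endpoint. By induction, any composition $g$ of them has $g'(t)=(q-q't)^{-2}$ with $0\le q'\le q$, so $g'$ varies by a factor of at most $4$ on $[0,1/2]$. Hence the two \emph{children} $g(\tau_4(J))$ and $g(\tau_3(J))$ of $g(J)$ contain its two endpoints, and each has length at least $|g(J)|/64$.

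Given a point $y$ of the sum, start with $m$ copies of $J$ and repeatedly replace a longest interval $I$ by one of its children. All lengths stay within a factor of $64$ of each other. So the sum of the other $m-1$ intervals has length at least $|I|$, and we can choose the child so that $y$ remains in the sum of all $m$ intervals. The lengths of all the words tend to infinity, and for a word of length $\ell$ the point $g(0)$ is within $4^{-\ell}$ of every point of $g(J)$.
\end{proof}

Fix a word $\mathbf n$ and write $\lambda=\lambda(\mathbf n)$. Put $\phi_0=1$, $\phi_{\ell+1}=0$, and $\phi_i=\lambda(n_i,\dots,n_\ell)\phi_{i-1}$ for $1\le i\le\ell$. Then
\begin{equation}\label{eq:phi}
\phi_1=\lambda,\qquad0<\phi_i\le2^{-i},\qquad\phi_{i-1}+\phi_{i+1}=n_i\phi_i\qquad(1\le i\le\ell).
\end{equation}
The \emph{ladder} of $\mathbf n$ has elements $v_{i,a}$, for $0\le i\le\ell$ and $a\in\mathbb Z_4$, and four further elements $o_0,o_1,\omega,\zeta$. Set
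\[
B=\{v_{0,a}:a\in\mathbb Z_4\},\quad E=\{o_0\}\cup\{v_{i,a}:i\ge2\text{ even}\},\quad O=\{o_1\}\cup\{v_{i,a}:i\text{ odd}\}.
\]
Let $S_i(a)=\{a-1,a,a+1\}$ if $n_i=3$, and $S_i(a)=\mathbb Z_4$ if $n_i=4$. We define a symmetric relation, called \emph{conflict}, by the following rules.
\begin{itemize}
\item Each element of $O$ conflicts with each element of $B\cup E$, except that $v_{i,a}$ and $v_{i+1,a}$ never conflict.
\item For $i\ge1$, the element $v_{i,a}$ conflicts with $v_{i,b}$ for all $b\in S_i(a)$.
\item The element $\omega$ conflicts with itself, and $\zeta$ conflicts with itself and with all of $B$.
\end{itemize}
Let $\Gamma(v)$ be the set of elements in conflict with $v$. For $d,z,\beta\ge0$, a \emph{$(d,z,\beta)$-packing} is a pair of nonnegative functions on the ladder such that, with either one called $\mu$ and the other $\mu'$,
\begin{equation}\label{eq:demand}
\mu(v_{0,a})\ge d\ \ (a\in\mathbb Z_4),\quad\mu(E)\ge4d,\quad\mu(O)\ge8d,\quad\mu(\omega)\ge8d,\quad\mu(\zeta)\ge24z,
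\end{equation}
and $\mu(\Gamma(v))\le\beta$ whenever $\mu'(v)>0$. Note that no constraint is imposed at an element where $\mu'$ vanishes.

\begin{lemma}\label{lem:ladder}
Every $(d,z,\beta)$-packing satisfies $d+z\le(\frac18+\frac\lambda{192})\beta$. Moreover, there is a nonnegative function $\mu$ with $\mu(\Gamma(v))\le1$ for all $v$ and with equality throughout \eqref{eq:demand} for $d=\frac18$ and $z=\frac\lambda{192}$.
\end{lemma}

\begin{proof}
For the second statement, put $\mu(v_{i,a})=\phi_i/8$, $\mu(\zeta)=\lambda/8$ and $\mu(\omega)=1$. Choose $\mu(o_0),\mu(o_1)\ge0$ so that $\mu(E)=1/2$ and $\mu(O)=1$. By \eqref{eq:phi}, this is possible, and $\mu(\Gamma(v))=1$ for all $v\ne\zeta$. Also $\mu(\Gamma(\zeta))=1/2+\lambda/8<1$.

Now take a packing. The self-conflicts of $\omega$ and $\zeta$ give $\eta:=\beta-8d\ge0$ and $24z\le\beta$. So we may assume that $d>0$. It suffices to prove that
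\begin{equation}\label{eq:goal}
24z\le\lambda d+2\eta,
\end{equation}
because then $d+z\le(1+\lambda/24)(d+\eta/8)=(\frac18+\frac\lambda{192})\beta$.

Suppose that \eqref{eq:goal} fails. For each of the two functions $\mu$, put $y_{i,a}=\mu(v_{i,a})$ for $1\le i\le\ell$, and put $y_{0,a}=d$ and $y_{\ell+1,a}=0$. Define
\[
\xi_{i,a}=y_{i,a}-\eta-d\phi_i,
\]
so that $\xi_{0,a}=\xi_{\ell+1,a}=-\eta\le0$. We show by induction on $i=1,\dots,\ell+1$ that, for both functions and all $a$,
\begin{equation}\label{eq:ind}
\xi_{i,a}>0\qquad\text{and}\qquad\xi_{i,a+1}\ge\xi_{i-1,a}.
\end{equation}
The case $i=\ell+1$ is the desired contradiction.

Since $\mu'(v_{0,a})\ge d>0$, we have $8d-y_{1,a}+24z\le\beta$. Hence $\xi_{1,a}\ge24z-2\eta-\lambda d>0$, which gives \eqref{eq:ind} for $i=1$.

Assume \eqref{eq:ind} for some $i\le\ell$. Applied to $\mu'$, it shows that $\mu'(v_{i,a})>0$. So $\mu(\Gamma(v_{i,a}))\le\beta$, and \eqref{eq:demand} yields
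\[
8d-y_{i-1,a}-y_{i+1,a}+\sum_{b\in S_i(a)}y_{i,b}\le\beta.
\]
By \eqref{eq:phi} and $|S_i(a)|=n_i\ge3$, this implies $\xi_{i-1,a}+\xi_{i+1,a}\ge\sum_{b\in S_i(a)}\xi_{i,b}$. Therefore
\[
\xi_{i+1,a}\ge\xi_{i,a-1}+(\xi_{i,a+1}-\xi_{i-1,a})\ge\xi_{i,a-1}>0,
\]
which is \eqref{eq:ind} for $i+1$.
\end{proof}

\subsection{The template}

Fix $m=30000$, words $\mathbf n_1,\dots,\mathbf n_m$, and an even integer $N\ge0$. Each of the $m$ ladders gets $48$ \emph{slots}, which encode \eqref{eq:demand}. There are $24$ \emph{$d$-slots}: one for each singleton $\{v_{0,a}\}$, four for $E$, eight for $O$ and eight for $\{\omega\}$. There are also $24$ \emph{$z$-slots}, all for $\{\zeta\}$. For each slot $i$, let $X_i$ and $Y_i$ be two new copies of the corresponding set. We now define a template $T$ on $A\cup R$.

\medskip\noindent\textbf{The set $A$.}
This set is independent. It consists of a small vertex $a^*$, large \emph{sources} $h,d_1,z_1,\dots,d_m,z_m$, and the following \emph{classes} of large vertices:
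\[
\{g_1\},\ \{g_2\},\qquad\{f_1\},\dots,\{f_{97}\},\qquad X_i\text{ and }\{e_i\}\text{ for each slot }i,
\]
together with $N$ empty classes. The source of a $d$-slot or a $z$-slot of ladder $j$ is $d_j$ or $z_j$, respectively. Put $A'=A\setminus\{a^*,g_1,g_2\}$. To each class $P$ we assign a set $U_P\subseteq A$:
\begin{itemize}
\item $U_P=A'$ for $P=\{g_1\}$ and $P=\{g_2\}$;
\item $U_P=\{h\}$ for $P=\{f_l\}$;
\item $U_P$ consists of the source of slot $i$ for $P=X_i$ and $P=\{e_i\}$;
\item $U_P=\varnothing$ for the empty classes.
\end{itemize}

\noindent\textbf{The set $R$.}
For each class $P$, take a block that is a path $p_Pb_Pq_P$. For each slot $i$, take a block that is a path $p_i\,b_i\,s_i\,Y_i\,b_i'\,q_i$, in which the independent set $Y_i$ is completely joined to $s_i$ and $b_i'$. The end vertices of the blocks are small, and all other vertices of $R$ are large. Link the blocks in a ring by edges between their ends, in such a way that $q_{g_1}q_{g_2}$ is an edge. Attach two leaves $t_1,t_2$ to $b_{g_1}$, and one leaf to every other vertex $b_P$, $b_i$ and $b_i'$.

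\medskip\noindent\textbf{Edges between $A$ and $R$.}
All these edges are present, with the following exceptions.
\begin{itemize}
\item The vertices of $P$ miss $p_P$, and the vertices of $U_P$ miss $q_P$.
\item The vertex $e_i$ misses $s_i$, and $f_l$ misses $t_l$ for $l=1,2$.
\item If $i,i'$ are slots of the same ladder, then $x\in X_i$ misses $y\in Y_{i'}$ when they are copies of conflicting elements.
\end{itemize}

The number of classes, $99+96m+N$, is odd, so the ring has odd length. Every odd cycle in $R$ goes around the ring. It uses all edges between blocks, and all vertices of the blocks outside the sets $Y_i$. Thus \textbf{A1} holds. After identifying vertices with the same neighbors in $R$, the large vertices of $R$ induce disjoint paths, which gives \textbf{A2}. Every vertex of $A'$ misses both $q_{g_1}$ and $q_{g_2}$. If three large vertices of $A$ avoid $A'$, then two of them equal the same $g_l$ and miss $p_{g_l}$. This gives \textbf{A3}, so $T$ is admissible.

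Define
\[
K=2(99+96m+N)+4\cdot48m,\qquad\nu_j=\frac18+\frac{\lambda(\mathbf n_j)}{192}<1,\qquad V=\sum_{j=1}^m\nu_j,
\]
\begin{equation}\label{eq:x}
x=294(2K-3)+1-147V.
\end{equation}

\begin{lemma}\label{lem:value}
$\rho^*(T)=2+1/x$.
\end{lemma}

\begin{proof}
Consider a nonnegative function $w$ on a subtemplate $Z$ that vanishes on small vertices and has total weight $2+c$. Extend it by zero to $T$, and put $\beta=1-w(A)$ and $D=c+\beta$. Then $w(R)=1+D$, and $w$ is a weighting of $Z$ if and only if
\begin{align}
w(R\setminus N(a))&\le\beta&&\text{for all }a\in A\cap Z,\label{eq:A}\\
w(R\cap N(v))&\ge D+w(A\setminus N(v))&&\text{for all }v\in R\cap Z.\label{eq:R}
\end{align}

\noindent\textbf{Lower bound.}
Let $Z=T$, $c=1/x$ and $u=(2K-3-V)c>0$. We construct a weighting with $\beta=c$ and $D=2c$. Put
\[
w(h)=w(f_l)=u,\qquad w(d_j)=\frac c8,\qquad w(z_j)=\frac{c\,\lambda(\mathbf n_j)}{192}.
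\]
For each ladder, take $\mu$ from Lemma~\ref{lem:ladder}. Divide $c\mu(v)$ equally among the copies of $v$ in the sets $X_i$, and do the same in the sets $Y_i$. Then $w(X_i)$ and $w(Y_i)$ both equal the weight of the source of $i$, and we give $e_i$ this weight too. Thus $w(A')=98u+49Vc$. Put $w(g_1)=w(g_2)=w(A')$. Now $w(P)=w(U_P)$ for every class $P$, and
\[
w(A)=294u+147Vc=(x-1)c=1-c.
\]
Put $w(b_P)=D+w(P)$ and give the leaves at $b_P$ total weight $D$, with $w(t_1)=w(t_2)=c$. Put $w(b_i)=w(b_i')=D$ and $w(s_i)=c$. Give the leaf at $b_i$ weight $c$ and the leaf at $b_i'$ weight $D-w(Y_i)$. Then
\[
w(R)=KD+w(A)-u-Vc=1+2c,
\]
as required.

Conditions \eqref{eq:A} for $X_i$ and \eqref{eq:R} for $Y_i$ follow from $\mu(\Gamma(v))\le1$. The other vertices of $A$ miss weight at most $c$ in $R$. Condition \eqref{eq:R} holds with equality at the other vertices of the blocks. It holds at the leaves because their neighbors have weight at least $D$, and $w(b_{g_1})\ge D+u$.

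\medskip\noindent\textbf{Upper bound.}
Let $\chi(Z)>3$, and let $w$ be a weighting of $Z$ with $c>0$. Then $D>\beta\ge0$. The set $Z\cap R$ contains an odd cycle, so \eqref{eq:R} holds at all vertices of the blocks outside the sets $Y_i$.

For a class $P$, put $\sigma_P=\max\{w(U_P)-w(P),0\}$. By \eqref{eq:R} at $p_P$, $q_P$ and $b_P$, the block of $P$ with its leaves has weight at least $2D+w(P)+\sigma_P$.

For a slot $i$, put $\varepsilon_i=w(b_i)-D$ and $\varepsilon_i'=w(b_i')-D$. By \eqref{eq:R} at $p_i,q_i,b_i,b_i'$, these numbers are nonnegative, and the block of $i$ with its leaves has weight at least $4D+\varepsilon_i+\varepsilon_i'$. By \eqref{eq:R} at $s_i$, we have $w(Y_i)\ge w(e_i)-\varepsilon_i$.

Let $S$ be the set of sources. Summing over all blocks and using $\sum_Pw(P)=1-\beta-w(S)$, we get
\begin{equation}\label{eq:sum}
(K-1)D-\beta\le w(S)-\sum_P\sigma_P-\sum_i(\varepsilon_i+\varepsilon_i').
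\end{equation}
We now subtract these error terms from the sources they concern. Define
\[
\hat h=\max\Big\{w(h)-\sum_l\sigma_{f_l},\,0\Big\},\qquad
\hat v=\max\Big\{w(v)-\sum_i(\sigma_{X_i}+\sigma_{e_i}+\varepsilon_i),\,0\Big\}
\]
for $v\in S\setminus\{h\}$, where the last sum runs over the slots with source $v$. Then $w(f_l)\ge\hat h$ for all $l$, and $w(X_i),w(e_i),w(Y_i)\ge\hat v$ for all slots with source $v$. Let $\mathcal E_j$ be the sum of $\varepsilon_i'$ over the slots of ladder $j$, and put $\sigma=\sigma_{g_1}+\sigma_{g_2}$. By \eqref{eq:sum},
\begin{equation}\label{eq:one}
(K-1)D-\beta\le\hat h+\sum_j(\hat d_j+\hat z_j-\mathcal E_j)-\sigma.
\end{equation}
On the other hand,
\begin{equation}\label{eq:two}
1-\beta=w(A)\ge3w(A')-\sigma\ge294\hat h+147\sum_j(\hat d_j+\hat z_j)-\sigma.
\end{equation}

\begin{claim}\label{cl:pack}
$\hat d_j+\hat z_j\le\nu_j(\beta+\mathcal E_j)$ for every $j$.
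\end{claim}

\begin{proof}
For an element $t$ of ladder $j$, let $\mu(t)$ be the total weight of its copies in the sets $X_i$. Let $\mu'(t)$ be the total weight of its copies in those sets $Y_i$ whose source $v$ has $\hat v>0$. Both functions satisfy \eqref{eq:demand} with $d=\hat d_j$ and $z=\hat z_j$.

If $\mu(t)>0$, then \eqref{eq:A} at a heavy copy of $t$ gives $\mu'(\Gamma(t))\le\beta$. If $\mu'(t)>0$, then $t$ has a heavy copy $y\in Y_i$ for a slot with $w(e_i)>0$. By \eqref{eq:A} at $e_i$, we have $w(s_i)\le\beta$. Then \eqref{eq:R} at $y$ gives
\[
\mu(\Gamma(t))\le w(s_i)+w(b_i')-D\le\beta+\mathcal E_j.
\]
So $(\mu,\mu')$ is a $(\hat d_j,\hat z_j,\beta+\mathcal E_j)$-packing, and Lemma~\ref{lem:ladder} applies.
\end{proof}

By \eqref{eq:one} and Claim~\ref{cl:pack}, $\hat h\ge(K-1)D-(V+1)\beta>0$. Hence $f_1$ and $f_2$ belong to $Z$, and \eqref{eq:A} gives $w(t_1),w(t_2)\le\beta$. By \eqref{eq:R} at $b_{g_1}$, we get $D\le2\beta$, that is, $\beta\ge c$.

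Finally, multiply \eqref{eq:one} by $294$ and apply \eqref{eq:two} and Claim~\ref{cl:pack}:
\[
294\big((K-1)D-\beta\big)\le1-\beta+147\sum_j(\hat d_j+\hat z_j)-294\sum_j\mathcal E_j\le1-\beta+147V\beta.
\]
Substituting $D=c+\beta$, we obtain
\[
294(K-1)c+\big(294(K-2)+1-147V\big)\beta\le1.
\]
The coefficient of $\beta$ is positive and $\beta\ge c$. So $xc\le1$ by \eqref{eq:x}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dense}}]
Fix $N$ and let the words vary. By Lemma~\ref{lem:sum}, the numbers \eqref{eq:x} are dense in an interval of length
\[
\frac{147}{192}\,m|J|>\frac{147}{192}\cdot\frac{30000}9>2352.
\]
Replacing $N$ by $N+2$ increases $K$ by $4$, and so shifts this interval up by $294\cdot8=2352$. For $N=0$ the interval lies below $588K<10^{10}$. Hence these intervals cover $[10^{10},\infty)$, and Lemma~\ref{lem:value} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

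Our argument uses $r\ge3$ in an essential way, since Theorem~\ref{thm:GL} fails for the disconnected graphs $K_2^m$. This is consistent with the finiteness of $\Delta_2$.

Theorem~\ref{thm:main} determines $\Delta_r$ from $\theta_r(3)$ upwards, and determines its closure from $\theta_r(10^{10})$ downwards. Two parts of Problem~\ref{prob} remain open. The first concerns the range in between.

\begin{problem}
What is the largest element of $\Delta_r$ that is not of the form $\theta_r(k/2)$, and what is the largest accumulation point of $\Delta_r$?
\end{problem}

The second concerns which points of the dense part occur. All the thresholds constructed here are rational.

\begin{problem}
Is $\theta_r(x)\in\Delta_r$ for every sufficiently large rational $x$? Does $\Delta_r$ contain an irrational number?
\end{problem}

\end{document}
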